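\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propty}{Property}
\newtheorem{claim}{Claim}

\begin{document}

\title{Oriented Colourings of Subcubic Graphs with Seven and Eight Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every oriented graph with maximum degree three, connected or not, has an oriented $8$-colouring. The best known upper bound for this family was $9$. When the girth is at least seven we show that $7$ colours suffice, as conjectured by Sopena. Our method also gives an oriented $7$-colouring of every oriented planar graph of girth at least six, which improves the bound $11$ and is best possible.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is a simple graph in which every edge has been given a direction. A \emph{homomorphism} between oriented graphs is a map of vertices that takes arcs to arcs. An \emph{oriented $k$-colouring} of $G$ is a homomorphism of $G$ to an oriented graph on $k$ vertices, and the \emph{oriented chromatic number} $\chi_o(G)$ is the least $k$ for which there is one. See \cite{SO15} for a survey.

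Let $G$ be an oriented graph with maximum degree at most three. In 1997 Sopena obtained the bound $\chi_o(G)\le 16$, and conjectured that $\chi_o(G)\le 7$ whenever $G$ is connected \cite{SO97}. Sopena and Vignal lowered the bound to $11$ \cite{SV96}. For connected $G$ it was lowered to $9$ by Duffy, MacGillivray and Sopena \cite{DMS19}, and then to $8$ by Duffy \cite{D20}. In these two results the target depends on $G$, so they do not pass to disjoint unions. Dybizba\'nski, Ochem, Pinlou and Szepietowski found one target on nine vertices that serves for every $G$ \cite{DOPS20}, and Duffy asked whether his theorem has a similar extension \cite{D20}.

We answer this question by giving a tournament on eight vertices to which every such $G$ has a homomorphism (Theorem~\ref{thm:eight}). We then prove Sopena's conjecture for all graphs of girth at least seven, again with a single target and without assuming connectivity (Theorem~\ref{thm:seven}). We do not settle the conjecture for graphs with shorter cycles.

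Now let $G$ be an oriented planar graph. Borodin, Kostochka, Ne\v{s}et\v{r}il, Raspaud and Sopena showed that $\chi_o(G)\le 11$ if the girth is at least six \cite{BKNRS99}, and Borodin and Ivanova showed that $\chi_o(G)\le 7$ if it is at least seven \cite{BI05}. Our main tool is a theorem on sparse graphs of arbitrary degree, and it gives $\chi_o(G)\le 7$ already for girth six (Corollary~\ref{cor:planar}). This is best possible, since Marshall proved that some oriented planar graph of girth six needs seven colours \cite{M13}.

Section~\ref{sec:back} fixes terminology and states the results of \cite{DMS19} that we use. Section~\ref{sec:sparse} treats sparse graphs. The eight-colour and seven-colour theorems are proved in Sections~\ref{sec:eight} and~\ref{sec:seven}, and the last section discusses what remains open.

\section{Background and Terminology}\label{sec:back}

Degree, girth and connectivity refer to the underlying graph. A graph is \emph{subcubic} if all degrees are at most three, and \emph{properly subcubic} if, in addition, it is not cubic. We reserve the words \emph{source} and \emph{sink} for vertices of degree three with in-degree zero and out-degree zero, respectively. We write $x\to y$ for an arc. A \emph{$2$-dipath} is a directed path with two arcs.

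Let $Q=\{1,2,4\}\subset\mathbb Z_7$. The Paley tournament $QR_7$ has vertex set $\mathbb Z_7$, with $a\to b$ when $b-a\in Q$. From now on a \emph{colouring}, without qualification, is a homomorphism to $QR_7$. We call the sets $a+Q$ \emph{positive lines} and the sets $a-Q$ \emph{negative lines}. Thus a coloured vertex confines each of its neighbours to a line. The lines of either sign form a Fano plane, and the following properties are easily verified.

\begin{propty}\label{p:aut}
The maps $x\mapsto qx+a$, with $q\in Q$, are automorphisms of $QR_7$, and they act transitively on its arcs. The map $x\mapsto -x$ reverses all arcs. Every line induces a directed triangle.
\end{propty}

\begin{propty}\label{p:meet}
Two distinct lines of the same sign share exactly one colour. The set $(a+Q)\cap(b-Q)$ has no elements if $a=b$, one if $a\to b$, and two if $b\to a$.
\end{propty}

When extending a colouring, we call the colours available to a vertex its \emph{options}. A vertex $x$ \emph{rules out} a colour at a neighbour if that colour is compatible with no option of $x$.

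\begin{propty}\label{p:rule}
A vertex with two options rules out two colours at a neighbour. A vertex with at least three options rules out at most one.
\end{propty}

\begin{propty}\label{p:pair}
A pair of colours lies on exactly one line of each sign. Hence, if $y$ must avoid a given pair, then each colour of a neighbour of $y$ leaves $y$ an option, and all but one leave it at least two.
\end{propty}

We use Properties~\ref{p:aut} and~\ref{p:meet} without comment. To \emph{suppress} a vertex $x$ of degree two with $a\to x\to b$ is to delete $x$ and add the arc $b\to a$. Every colouring of the new graph leaves two options for $x$. This device comes from \cite{DMS19}.

A \emph{link} is an oriented graph of one of the following types.
\begin{enumerate}
\item[(L1)] All four arcs from $\{s,t\}$ to $\{i,j\}$, or all four from $\{i,j\}$ to $\{s,t\}$, together with a $2$-dipath joining $i$ and $j$ through a fifth vertex $z$.
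\item[(L2)] The same four arcs, together with an arc $i\to j$.
\item[(L3)] The $2$-dipaths $i\to s\to j$ and $i\to t\to j$, together with the arc $i\to j$.
\end{enumerate}
The vertices $s,t$ are its \emph{terminals}, and the others are \emph{inner}. Its underlying graph is $K_{2,3}$ or $K_4$ minus an edge.

\begin{propty}\label{p:link}
Every colouring of a link gives its terminals the same colour. In type \textup{(L1)}, once this colour is fixed, $z$ can be given any of the other six.
\end{propty}

A \emph{closed link} is a link together with a $2$-dipath joining its terminals through a new vertex. These are the graphs of the family $\mathcal Z$ in \cite{DMS19}. Deleting any vertex of degree two from a closed link leaves a link. A link in $G$ is \emph{reducible} if there are arcs $r_1\to s$ and $t\to r_2$ with $r_1,r_2$ distinct and outside the link. In that case $G^R$ is formed by deleting the vertices of the link and adding a new vertex $r$ with $r_1\to r\to r_2$.

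\begin{thm}[{\cite[Lemmas 4.4 and 4.6, Theorem 4.7]{DMS19}}]\label{thm:DMS}
Let $G$ be a connected, properly subcubic oriented graph.
\begin{enumerate}
\item If no source is adjacent to a sink, then $G$ is colourable.
\item If $G$ contains neither a closed link nor a reducible link, then $G$ is colourable.
\item If $G$ contains a reducible link, then $G$ is colourable if and only if $G^R$ is.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:links}
An uncolourable oriented subcubic graph with no cubic component contains a closed link or two vertex-disjoint links.
\end{cor}

\begin{proof}
We use induction on the number of vertices. Suppose such a graph $G$ has no closed link. Then it has a reducible link for which $G^R$ is uncolourable, and $G^R$ has no cubic component. By induction $G^R$ contains a closed link or two disjoint links. In either case $G^R-r$ contains a link, and this link is disjoint from the one that was deleted.
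\end{proof}

\section{Preliminary results: sparse systems}\label{sec:sparse}

We use the potential method of Kostochka and Yancey \cite{KY14}. In order to contract coloured subgraphs, we allow the constraint on each edge to be translated, as in the group colourings of Jaeger, Linial, Payan and Tarsi \cite{JLPT92}.

A \emph{system} $S$ is a multigraph on a vertex set $V$, loops allowed, in which each edge $uv$ constrains the difference $\phi(v)-\phi(u)$ of a map $\phi:V\to\mathbb Z_7$. A \emph{strong} edge requires the difference to lie on a specified line, and has weight $2$. A \emph{weak} edge forbids one specified difference, and has weight $1$. A \emph{colouring} of $S$ is a map that satisfies all the constraints. The \emph{weight} of a vertex is the total weight of its edges, while its degree is their number.

An edge is \emph{pure} if its line is $\pm Q$ or its forbidden difference is $0$. We identify pure strong edges with arcs. To \emph{shift} a vertex $v$ is to replace the variable $\phi(v)$ by $\phi(v)+g$, for a constant $g$. A system is \emph{balanced} if shifts can make all its edges pure. In a connected system these shifts are unique up to a common constant.

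The \emph{potential} of a set $X\subseteq V$ is
$$\rho(X)=3|X|-(\text{total weight of the edges of } S[X]).$$
Sets are always understood to be non-empty. If all vertices of $X$ have degree at most three, then at most $\rho(X)$ edges leave $X$.

Given a colouring of $S[X]$, we \emph{contract} $X$ by shifting its vertices so that this colouring becomes zero, deleting the edges inside $X$, and identifying $X$ to one vertex. If the resulting system $S/X$ is colourable, then the given colouring extends to $S$. For $Y\supseteq X$, the image of $Y$ in $S/X$ has potential $\rho(Y)+3-\rho(X)$.

A vertex with exactly two strong edges is confined by them to two lines. It is \emph{bent} if these have the same sign, and \emph{straight} otherwise. If it has no other edge, then a bent vertex imposes no constraint on its neighbours, and a straight vertex has the same effect as a weak edge between them.

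\begin{thm}\label{thm:sparse}
A system in which every set has potential at least $3$ is colourable.
\end{thm}

\begin{proof}
Let $S$ be a counter-example with fewest vertices. It has no loops. Edges of total weight at most $3$ forbid at most five differences, so $|V|\ge3$. A proper subset with at least two vertices and potential $3$ could be coloured and contracted, giving a smaller counter-example. Therefore
\begin{equation}\label{eq:four}
\rho(X)\ge4\quad\text{whenever } 2\le |X|<|V|.
\end{equation}
In particular, the edges between two vertices have total weight at most $2$.

Since $\rho(V)>0$, some vertex $x$ has weight at most $5$. The system $S-x$ is colourable, and none of its colourings extends to $x$. Hence $x$ has two strong edges, or one strong and three weak edges. If $x$ has two strong edges and no other, then it is straight, and replacing it by a weak edge gives a smaller counter-example by \eqref{eq:four}. So $x$ has weight $5$. We observe that
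\begin{equation}\label{eq:five}
\rho(Y)\ge5\quad\text{if } Y\subseteq V-x \text{ and the edges from $x$ to $Y$ have weight at least } 4.
\end{equation}
Indeed, if this weight is $5$, then $\rho(Y)=\rho(Y+x)+2$. If it is $4$, then $\rho(Y)=\rho(Y+x)+1$ and $Y+x\ne V$.

Suppose $x$ is straight, and shift so that $a\to x\to b$. By \eqref{eq:five} and minimality, $S-x$ with the arc $b\to a$ added is colourable. This gives $x$ two options, one of which satisfies its weak edge, a contradiction.

Otherwise we name three distinct neighbours $p,s,t$ of $x$. If $x$ is bent, let $xs,xt$ be strong and $xp$ weak. If $x$ has one strong edge, let it be $xp$, and let $xs,xt$ be weak. Shift so that these three edges are pure. In both cases there is $L\in\{Q,-Q\}$ such that a colouring $\phi$ of $S-x$ extends to $x$ unless
\begin{equation}\label{eq:bad}
\phi(s)-\phi(p)\ \text{ and }\ \phi(t)-\phi(p)\ \text{ are distinct elements of } L.
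\end{equation}
Thus $S-x$ becomes uncolourable if we add a strong edge requiring $\phi(s)-\phi(p)\in -L$. By minimality and \eqref{eq:four}, some $Y_s\subseteq V-x$ containing $p$ and $s$ has potential $4$. Define $Y_t$ likewise, and put $Y=Y_s\cup Y_t$. Then $\rho(Y)+\rho(Y_s\cap Y_t)\le8$, with equality only if no edge joins $Y_s\setminus Y_t$ to $Y_t\setminus Y_s$. By \eqref{eq:four} and \eqref{eq:five}, there is no such edge, $Y_s\cap Y_t=\{p\}$, and $\rho(Y)=5$.

By \eqref{eq:four} and minimality, $S[Y_s]$ remains colourable when any weak edge $ps$ is added. So $\phi(s)-\phi(p)$ takes at least two values over the colourings of $S[Y_s]$. The same holds for $t$, and the two differences can be chosen independently. Any two $2$-subsets of $L$ meet, so $S[Y]$ has a colouring for which \eqref{eq:bad} fails. Contract $Y$ in $S-x$ using this colouring. By \eqref{eq:five} all potentials remain at least $3$. The colouring therefore extends to $S-x$, and then to $S$, a contradiction.
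\end{proof}

\begin{cor}\label{cor:planar}
An oriented graph is colourable if $2m\le 3n-3$ for each of its subgraphs with $n\geq 1$ vertices and $m$ arcs. In particular, $\chi_o(G)\le7$ for every oriented planar graph $G$ of girth at least six.
\end{cor}

\begin{proof}
The first statement is a case of Theorem~\ref{thm:sparse}. A planar graph of girth at least six is a forest or, by Euler's formula, satisfies $2m\le 3n-6$.
\end{proof}

\begin{cor}\label{cor:avoid}
A colourable oriented subcubic graph has a colouring in which no vertex of degree at most two receives the colour $0$.
\end{cor}

\begin{proof}
Add a vertex $o$, and join it by a pure weak edge to each vertex of degree at most two. Shift the original vertices so that the zero map satisfies all strong edges. As long as some set avoiding $o$ has potential at most $2$, contract it using the zero map. At most two edges leave such a set, so all vertices other than $o$ continue to have degree at most three. When the process stops, each set $X$ avoiding $o$ has $\rho(X)\ge3$. Also $\rho(X+o)\ge3$, because at most $\rho(X)$ edges leave $X$. Apply Theorem~\ref{thm:sparse}, undo the contractions and shifts, and add a constant so that $o$ has colour $0$.
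\end{proof}

We also need to understand potential $2$. A system is \emph{critical} if it is uncolourable, $\rho(V)=2$, and every proper subset has potential at least $3$. By Theorem~\ref{thm:sparse}, deleting any edge or vertex makes it colourable. A critical system is connected and has no cut vertex, since otherwise $\rho(V)\ge 3+3-3$.

\begin{lem}\label{lem:contains}
An uncolourable system in which every set has potential at least $2$ has a critical induced subsystem.
\end{lem}

\begin{proof}
Pass to a minimal uncolourable induced subsystem. Suppose a proper subset has potential $2$. Colour it and contract it. Every set containing the new vertex has potential at least $3$. Any remaining set of potential $2$ thus consists of original vertices, and can be coloured and contracted in turn. Eventually Theorem~\ref{thm:sparse} gives a colouring, a contradiction. So all proper subsets have potential at least $3$, and $\rho(V)=2$ by Theorem~\ref{thm:sparse}.
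\end{proof}

A \emph{brace} is a link of type (L1), or such a link with its $2$-dipath replaced by a pure weak edge $ij$. Its vertex set has potential at most $3$.

\begin{lem}\label{lem:critical}
Let $S$ be a critical system in which all vertices other than a designated root $w$ have degree at most three. Then $S$ is balanced. If $|V|\ge3$, then $S$, once made pure, contains a brace of which $w$ is not an inner vertex.
\end{lem}

\begin{proof}
We use induction on $|V|$. A critical system on one vertex is a pure weak loop. A critical system on two vertices is, after shifting, a directed $2$-cycle. Assume $|V|\ge3$.

\emph{Case I: some set $X$ with $2\le|X|<|V|$ has potential $3$.}

Choose $X$ minimal. Then $S[X]$ is connected. Call a vertex of $X$ an \emph{attachment} if it has a neighbour outside $X$. There are at least two, since $S$ has no cut vertex.

For every colouring of $S[X]$ the system $S/X$ is critical. Induction applies to it, with the new vertex as root if $w\in X$; if $w\notin X$, the new vertex has degree at most three. So $S/X$ is balanced. Moreover $S-X$ is connected, so the shifts making it pure are unique up to a constant. The edges leaving $X$ therefore determine the colours of the attachments up to a common constant. After shifting, we may assume that all edges not inside $X$ are pure, and that every colouring of $S[X]$ is constant on the attachments.

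For distinct attachments $p,q$, let $S_{pq}$ be $S[X]$ with a pure weak edge $pq$ added. It is critical by the minimality of $X$. Apply induction, with root $w$ if $w\in X$ and root $p$ otherwise. Each $S_{pq}$ is balanced, by shifts that agree at $p$ and $q$. Since $S[X]$ is connected, $S$ is balanced, and we may assume it is pure.

As $S_{pq}$ is not a directed $2$-cycle, it contains a brace whose inner vertices avoid its root. We are done unless, for all $p,q$, this brace uses the new weak edge. In that case $w\in X$, and every attachment differs from $w$, is a bent vertex of degree two in $S[X]$, and has one edge leaving $X$. A critical system has no bent vertex of degree two, so $S_{pq}$ contains no third attachment. The new vertex of $S/X$ thus has degree two, and is straight.

If $S/X$ has two vertices, then a $2$-dipath outside $X$ joins $p$ and $q$, and it can replace the weak edge in the brace. Otherwise, by induction, $S/X$ has a brace in which the new vertex is not inner. Being straight, that vertex is not a terminal either, so this is a brace of $S$ avoiding $w$.

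\emph{Case II: every set $X$ with $2\le |X|<|V|$ has potential at least $4$.}

Each vertex $x$ has weight $\rho(V-x)+1\ge5$, and the weights sum to $6|V|-4$. Choose $x\ne w$ of weight $5$. It has strong edges $xa,xb$ and a weak edge $xu$, where $a,b,u$ are distinct. Shift so that these edges are pure.

Suppose we add an arc $e$ between two neighbours of $x$, and that $S'$ is a critical induced subsystem of $S-x+e$ on a set $Y$ with $|Y|\ge 3$. Then $S'$ contains $e$. By induction we may make $S'$ pure, necessarily shifting the ends of $e$ equally, and find a brace whose inner vertices have degree at most three in $S$. By the hypothesis of this case, the brace uses $e$.

If the brace has a vertex $z$, then $z$ has degree two in $S'$. Otherwise we could delete its third edge, colour what is left, and satisfy that edge using Property~\ref{p:link}. It follows that $e$ is not incident with $z$, or else $Y-z$ would have potential $3$ in $S$. By symmetry we may assume that the four arcs go from $\{s,t\}$ to $\{i,j\}$ and that $e$ is $s\to i$. Let $W$ be the set of inner vertices. Adding $W$ to a subset of $Y\setminus W$ containing $s$ and $t$ lowers its potential in $S'$ by $3$, so each such subset has potential at least $5$. By Theorem~\ref{thm:sparse},
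\begin{equation}\label{eq:both}
S'-W \text{ has a colouring with } \phi(s)\to\phi(t), \text{ and one with } \phi(t)\to\phi(s).
\end{equation}

\emph{Subcase II.i: $x$ is straight.} Say $a\to x\to b$, and let $e$ be $b\to a$. Then $S'=S-x+e$ is uncolourable. It is critical, since a proper subset $X$ of $V-x$ containing $a,b$ has $\rho(X)\ge\rho(X+x)+1\ge5$ in $S$. In the notation above, after shifting $x$ we have $i\to x\to s$ in $S$. By \eqref{eq:both}, colour $S'-W$ with $\phi(s)=6$ and $\phi(t)=0$. Put $\phi(j)=1$, and let $(\phi(i),\phi(x))$ be $(2,4)$ or $(4,5)$. Note that $u\notin\{i,j\}$. If $u\notin W$, one of the two choices satisfies $xu$, and $z$, if present, can then be coloured. If $u=z$, one of the two choices gives $z$ two options, because $1\to2$ and $4\to1$, and one of these options satisfies $xu$. Thus $S$ is colourable, a contradiction.

\emph{Subcase II.ii: $x$ is bent.} Say $a\to x$ and $b\to x$, and let $e$ be $u\to a$. Then $S-x+e$ is uncolourable, and Lemma~\ref{lem:contains} gives a critical induced subsystem $S'$ on a set $Y$. In $S$ we have $\rho(Y)=4$.

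Suppose $|Y|\ge3$. By \eqref{eq:both}, colour $S'-W$ with $\phi(t)\to\phi(s)$. Put $\phi(i)=\phi(s)$, and then colour $j$ and, if present, $z$. This colours $S[Y]$ so that the ends $u,a$ of $e$ agree. Contracting $Y$ in $S-x$ leaves all potentials at least $3$, so the colouring extends to $S-x$. Since $u$ and $a$ agree, it extends to $x$, a contradiction.

Hence $|Y|=2$, and $S$ contains the arc $a\to u$. Likewise it contains $b\to u$. Now $a,b,x,u$ form a brace, so they are all of $V$. There is one further weak edge. It joins $a$ and $b$, since all weights are at least $5$, and it is pure, since otherwise $S$ has a colouring with $\phi(a)=\phi(b)$. So $S$ is pure, and has braces with inner vertices $\{x,u\}$ and $\{a,b\}$. One of these pairs avoids $w$.
\end{proof}

Lemmas~\ref{lem:contains} and~\ref{lem:critical} give the following.

\begin{cor}\label{cor:root}
Let $H$ be an oriented graph with no link and with at most one vertex of degree greater than three. If every set has potential at least $2$, then $H$ is colourable.
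\end{cor}

\section{Oriented Colourings of Subcubic Graphs with Eight Colours}\label{sec:eight}

Let $T_8$ be the tournament obtained from $QR_7$ by adding a vertex $\infty$, with $0\to\infty$ and $\infty\to k$ for $1\le k\le6$.

In an oriented cubic graph $G$, call a vertex of in-degree one a \emph{fork} and a vertex of in-degree two a \emph{join}. A fork $v$ is \emph{separable} if some colouring of $G-v$ gives its in-neighbour a colour different from those of both its out-neighbours. The idea of spending the eighth colour on such a vertex is due to Duffy \cite{D20}, who used it when there are neither sources nor sinks. For a fixed target we must also allow sinks.

\begin{lem}\label{lem:fork}
Every connected oriented cubic graph with no source has a separable fork.
\end{lem}

\begin{proof}
Let $G$ be a counter-example. It has a fork, as the average in-degree is $3/2$, so it is uncolourable. All its proper subgraphs are colourable by Theorem~\ref{thm:DMS}(1). In particular $G$ has no cut edge, and so is $2$-connected.

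\begin{claim}\label{c:tri}
$G$ has no transitive triangle.
\end{claim}
Suppose $s\to m\to t$ and $s\to t$. Then $s$ is a fork. Colour $G-\{s,m,t\}$ so that the in-neighbour of $s$ receives $0$. This confines $m$ and $t$ to lines $L_m$ and $L_t$. To show that $s$ is separable we need an arc from $L_m\setminus\{0\}$ to $L_t\setminus\{0\}$. If either line misses $0$, Property~\ref{p:rule} provides one. Otherwise we may multiply the colours by an element of $Q$ so that $L_m$ is $\{0,1,3\}$ or $\{0,1,5\}$. The only line through $0$ containing no out-neighbour of $1$ is $\{0,4,6\}$, and for this line we use $3\to4$ or $5\to6$.

\begin{claim}\label{c:nolink}
$G$ has no link.
\end{claim}
By Claim~\ref{c:tri} a link has type (L1). As there is no source, its four arcs go from $\{s,t\}$ to $\{i,j\}$, and the third arcs at $s$ and $t$ are incoming. By Claim~\ref{c:tri} it is induced. Colour the rest of $G$, give $s$ and $t$ a common colour, and finish by Property~\ref{p:link}. This colours $G$, a contradiction.

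\begin{claim}\label{c:forks}
No directed cycle consists of forks.
\end{claim}
Let $C=x_0x_1\dots x_{k-1}$ be such a cycle, and let $p_i$ be the other out-neighbour of $x_i$, which lies off $C$. Given a colouring $\phi$ of $G-C$, we may give $x_0$ any colour in $\phi(p_0)-Q$ other than $\phi(p_1)$. We can then colour $x_{k-1},\dots,x_2$ in turn, since the coloured neighbours of each are out-neighbours. If $\phi(x_2)\ne\phi(x_0)$, then $x_1$ is separable. This is automatic when $k\le4$, so let $k\ge5$.

Suppose $p_0\ne p_2$. Add to $G-C$ a $2$-dipath joining them through a new vertex. The result is colourable by Corollary~\ref{cor:links} and Claim~\ref{c:nolink}. So we may take $\phi(p_0)\ne\phi(p_2)$ and choose $\phi(x_0)$ outside $\phi(p_2)-Q$, and again $x_1$ is separable. By symmetry, $p_i=p_{i+2}$ for all $i$. Then $k=6$, and $G$ consists of $C$ and two sinks. Colour the sinks $0$ and wind $C$ twice around $-Q$. This colours $G$, a contradiction.

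By Claim~\ref{c:forks}, following arcs backwards from a fork leads to a join. Joins have out-degree one, so some join $a$ has an in-neighbour $v$ that is a fork. Let $v'$ be the other in-neighbour of $a$, and let $y$ be its out-neighbour. Choose $a$ so that $v'$ is also a fork, if possible.

Let $G'$ be $G-a$ with the arc $e=yv'$ added. It is connected and properly subcubic, and it is an oriented graph by Claim~\ref{c:tri}. A colouring of $G'$ would give $a$ two options in $G-v$, making $v$ separable. By Corollary~\ref{cor:links} and Claim~\ref{c:nolink}, $G'$ therefore has a closed link $Z$ containing $e$. The graph $Z-e$ has no link and no transitive triangle.

If $Z$ arises from type (L2) or (L3), then $e$ is the arc $i\to j$ common to its two triangles. In type (L2), $Z-e$ is then a link. In type (L3), $G$ contains $s\to j\to a$ and $t\to j\to a$, so the fork $i$ is separable.

Hence $Z$ consists of the four arcs from $\{z_1,z_2\}$ to $\{z_3,z_4\}$, a $2$-dipath joining $z_3,z_4$ through $z_5$, and a $2$-dipath joining $z_1,z_2$ through $z_6$. Both $Z-z_5$ and $Z-z_6$ are links, so we may assume $y=z_1$ and $v'=z_3$. Since $z_2$ is not a source, $z_1\to z_6\to z_2$, and $z_1,z_2$ are forks of $G$. If $z_4\to z_5\to z_3$, then $v'$ is a join, while both in-neighbours of the join $z_4$ are forks. This contradicts the choice of $a$. So $z_3\to z_5\to z_4$, the vertex $z_4$ is a sink, and $v'$ is a fork.

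This configuration determines $v'$ from $y$. Indeed, $z_4$ is the only sink among the two out-neighbours of $y$, and $z_6$ is the other out-neighbour. The only fork in the middle of a $2$-dipath from $z_6$ to $z_4$ is $z_2$, and $v'$ is its out-neighbour other than $z_4$. But $v'$ is a fork, so the same argument applies with $v$ and $v'$ interchanged. Thus $v=v'$, a contradiction.
\end{proof}

\begin{thm}\label{thm:eight}
Every oriented subcubic graph $G$ has a homomorphism to $T_8$. In particular, $\chi_o(G)\le8$.
\end{thm}

\begin{proof}
The target is fixed, so we may assume $G$ is connected. If $G$ is cubic and has no source, take a separable fork $v$ and a colouring of $G-v$ that shows it to be so. Translate the colouring so that the in-neighbour of $v$ receives $0$, and map $v$ to $\infty$.

Otherwise, delete all sources. Each remaining component is properly subcubic and has no source, so it is colourable by Theorem~\ref{thm:DMS}(1). By Corollary~\ref{cor:avoid} we may assume that no neighbour of a deleted source has colour $0$. Map all sources to $\infty$.
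\end{proof}

\section{Oriented Colourings of Subcubic Graphs with Girth at Least Seven}\label{sec:seven}
\setcounter{claim}{0}

Call an oriented graph \emph{clean} if it has girth at least five after the deletion of at most one arc. A clean graph contains no link. By Corollary~\ref{cor:links}, a clean subcubic graph with no cubic component is colourable.

\begin{thm}\label{thm:seven}
Every oriented subcubic graph $G$ of girth at least seven has a homomorphism to $QR_7$. In particular, $\chi_o(G)\le7$.
\end{thm}

\begin{proof}
Let $G$ be a connected counter-example. Then $G$ is cubic, all its proper subgraphs are colourable, and it has no cut edge. Let $d(X)$ be the number of edges leaving a set $X$. As $G$ is cubic, $d(X)=\rho(X)$.

\begin{claim}\label{c:cut}
If $X$ and its complement each have at least two vertices, then $d(X)\ge4$.
\end{claim}
Otherwise choose such a set $Y$ with $d(Y)\in\{2,3\}$ minimum and, subject to that, with $Y$ minimal. Let $X$ be its complement. At least four edges leave any induced forest on two or more vertices, so both sides contain cycles and have at least seven vertices. By the choice of $Y$, the cut is a matching with edges $x_iy_i$, where $x_i\in X$ and $y_i\in Y$, and no two of the $y_i$ are adjacent.

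Adding a $2$-dipath between $x_1$ and $x_2$ to $G[X]$ gives a clean graph. So $G[X]$ has a colouring $\phi$ with $\phi(x_1)\ne\phi(x_2)$. A colouring $\psi$ of $G[Y]$ confines each $x_i$ to a line $L_i$. We obtain a contradiction by finding $\psi$ and an automorphism that takes each $\phi(x_i)$ into $L_i$. If $d(Y)=2$, any $\psi$ will do, since by Property~\ref{p:rule} there are arcs in both directions between $L_1$ and $L_2$.

Let $d(Y)=3$. The graph $G[Y]$ is connected, and it remains clean and properly subcubic when an arc is added between two of the $y_i$. So we may prescribe one relation $\psi(y_k)\to\psi(y_l)$.

Suppose that, after renumbering, $\phi(x_1)=\phi(x_2)\ne\phi(x_3)$. It suffices to find a colour in $L_1\cap L_2$ other than $\psi(y_3)$, since such a colour has both an in-neighbour and an out-neighbour in $L_3$. If $L_1$ and $L_2$ have opposite signs, prescribe an arc between $y_1$ and $y_2$ so that $|L_1\cap L_2|=2$. If they have the same sign, prescribe an arc between $y_1$ and $y_3$ so that $\psi(y_3)\notin L_1$.

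Suppose the three colours are distinct. By renumbering, and reversing all arcs if necessary, assume $y_1\to x_1$, $y_2\to x_2$, $\phi(x_1)=0$ and $\phi(x_2)=1$. Put $\lambda=\phi(x_3)$, and take $\psi(y_1)=0$ and $\psi(y_2)=1$. For $q\in Q$, the automorphisms $x\mapsto x+q$ and $x\mapsto qx+1$ take $0$ into $L_1$ and $1$ into $L_2$. The images of $\lambda$ fill $(\lambda+Q)\cup(1+\lambda Q)$. This set has five elements or contains a line of each sign, so it meets $L_3$. This proves the claim.

For adjacent vertices $x,y$, we say that $x$ \emph{points to} $y$, and write $x\Rightarrow y$, if the other two arcs at $x$ both enter $x$ or both leave $x$. A source or sink points to all three neighbours, and every other vertex points to exactly one. If $x\Rightarrow y$, then in $G-y$ any colours on the neighbours of $x$ leave $x$ an option. Otherwise $x$ can be suppressed in $G-y$.

Let $h(x,y)\in\{0,1,2,\dots,\infty\}$ be the supremum of those $m$ for which there is a non-backtracking walk $t_m\dots t_1xy$ with $t_m\Rightarrow\dots\Rightarrow t_1\Rightarrow x$. Thus $h(x,y)=0$ if no vertex other than $y$ points to $x$. Otherwise $h(x,y)=1+\max h(t,x)$, taken over the vertices $t\ne y$ that point to $x$.

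\begin{claim}\label{c:short}
Each vertex $y$ has at most one neighbour $x$ with $h(x,y)\le1$.
\end{claim}
Suppose $y$ has two such neighbours $x,x'$, and choose $y,x,x'$ with $h(x,y)+h(x',y)$ minimum. If $h(x,y)=1$, this choice ensures that only one vertex other than $y$ points to $x$, and likewise for $x'$. Adding these vertices to $xyx'$ gives a path $P=z_1\dots z_k$ with $3\le k\le5$, where $y$ is an interior vertex, and $y=z_3$ if $k=5$. Call the neighbours of $P-y$ that lie off $P$ \emph{soft}. No soft vertex points to its neighbour on $P$.

By the girth, $P$ is induced and has $k+2\le7$ distinct neighbours. There is at most one edge among these, and if there is one, then $k=5$ and it joins a neighbour of $z_1$ to a neighbour of $z_5$. By Claim~\ref{c:cut}, $G-P$ is connected.

We check that suppressing pairwise non-adjacent soft vertices in $G-P$ leaves girth at least five. A shorter cycle would have length four and at least three new arcs. Label a new arc $i$ if its suppressed vertex was adjacent to $z_i$. The labels of consecutive new arcs differ by at least three, so the labels of opposite new arcs differ by at most one. As $G$ has no cycle of length at most six, all four arcs are new and opposite labels are distinct. But then labels $2$ and $4$ are consecutive, a contradiction.

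If no two soft vertices are adjacent, suppress them all in $G-P$. The neighbour of $y$ has degree two in the resulting graph, so this graph is colourable. Each soft vertex has two options. Working inwards from the ends of $P$, Property~\ref{p:rule} gives at least three options to each vertex other than $y$. The vertex $y$ is confined to a line, and each of its two neighbours on $P$ rules out at most one colour. So $G$ is colourable.

Otherwise there are adjacent soft neighbours $a$ of $z_1$ and $b$ of $z_5$. By symmetry, $G-P$ contains a path $a'\to a\to b\to b'$. Delete $a$ and $b$ from $G-P$, add the arc $b'\to a'$, and suppress the other soft vertices. The result is clean, connected and properly subcubic. Colour it with $\phi(a')=0$ and $\phi(b')=6$. We may colour $(a,b)$ by $(1,2)$, $(2,4)$ or $(4,5)$. Each of $z_1,z_5$ must avoid the pair ruled out by its other soft neighbour. By Property~\ref{p:pair}, one of the three choices leaves two options at both $z_1$ and $z_5$. Then $z_2$ and $z_4$ have at least three options, and we finish at $y$ as before. This proves the claim.

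The next two claims use an identification like that in Lov\'asz's proof of Brooks' Theorem \cite{L75}.

\begin{claim}\label{c:source}
If $v$ is a source or sink and $u\Rightarrow v$, then $h(u,v)=0$.
\end{claim}
Suppose $t\Rightarrow u$ with $t\ne v$, and let $v_1,v_2$ be the other neighbours of $v$. Form $H$ from $G-\{t,u,v\}$ by identifying $v_1$ and $v_2$. It has girth at least five. For $X\subseteq V(G)\setminus\{t,u,v\}$ containing $v_1$ and $v_2$, the image of $X$ has potential $d(X)-3=d(X+v)-2\ge2$, by Claim~\ref{c:cut}. All other sets have potential at least $3$. So $H$ is colourable by Corollary~\ref{cor:root}. Now colour $t$, then $u$, and then $v$, which is possible because $v_1$ and $v_2$ have the same colour. This is a contradiction.

\begin{claim}\label{c:source2}
Let $v$ be a source or sink, let $u\Rightarrow v$, and let $u_1,u_2$ be the other neighbours of $u$. It cannot be that, for each $i$, exactly one vertex other than $u$ points to $u_i$.
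\end{claim}
Suppose otherwise. Let $s_i,r_i$ be the other neighbours of $u_i$, where $s_i$ points to $u_i$ and $r_i$ does not. Let $v_1,v_2$ be as before. Form $H$ by deleting $v,u,u_1,s_1$, suppressing $r_1$, and identifying $v_1$ with $v_2$. By the girth, $H$ is a clean oriented graph. A colouring of $H$ would extend to $G$: colour $s_1$, choose a different colour for $r_1$, and then colour $u_1,u,v$ in turn. By Corollary~\ref{cor:root}, some set in $H$ has potential at most $1$. Let $X$ be the corresponding set in $G$.

The identification lowers potentials by $3$, and the new arc lowers them by $2$. By Claim~\ref{c:cut} and the calculation in Claim~\ref{c:source}, neither alone brings a potential below $2$. So $X$ contains $v_1$, $v_2$ and both ends of the new arc, and $d(X)\le6$. Put $Y_1=X\cup\{v,u,u_1,r_1\}$. Then $d(Y_1)\le4$ and $s_1\notin Y_1$. Also $u_2\notin Y_1$, since otherwise $d(Y_1)\le2$. Symmetrically, there is a set $Y_2$ with $d(Y_2)\le4$ that contains $v,v_1,v_2,u,u_2$ and misses $u_1,s_2$.

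If $s_1\in Y_2$, then $d(Y_2+u_1)\le3$. By Claim~\ref{c:cut} the complement of $Y_2$ is then the non-adjacent pair $\{u_1,s_2\}$, which contradicts $d(Y_2)\le4$. So $s_1\notin Y_2$, and likewise $s_2\notin Y_1$. Claim~\ref{c:cut} now gives
$$d(Y_1\cup Y_2)\ge4\qquad\text{and}\qquad d(Y_1\cap Y_2)=d\big((Y_1\cap Y_2)-u\big)+1\ge5.$$
By submodularity these two numbers have sum at most $d(Y_1)+d(Y_2)\le8$, a contradiction.

A \emph{ring} is a cycle $C=x_0x_1\dots x_{k-1}$, containing no source or sink, with $x_i\Rightarrow x_{i+1}$ for all $i$ modulo $k$. Let $p_i$ be the third neighbour of $x_i$. Up to reversing all arcs of $G$, we have $x_i\to x_{i+1}$ and $p_i\to x_i$ for every $i$. In particular, each $p_i$ lies off $C$.

\begin{claim}\label{c:ring}
In every ring, $p_i\Rightarrow x_i$ for some $i$.
\end{claim}
Suppose not. Note that $x_i$ has an option whenever only $x_{i-1}$ and $p_i$ among its neighbours are coloured.

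\emph{Case I: some $p_i$, say $p_1$, has two neighbours on $C$.} The third arc at $p_1$ is then incoming. The graph $G-C-p_1$ with the arc $p_2\to p_0$ added is clean, and has no cubic component by Claim~\ref{c:cut}. Colour it, and colour $p_1$ so that $\phi(p_0)\to\phi(p_1)$. We may assume $\phi(p_0)=0$ and $\phi(p_1)=1$. Put $\phi(x_2)=0$ and colour $x_3,\dots,x_{k-1},x_0$ in turn. Then $\phi(x_0)\in Q$, and one of the colours $3,5$ is available for $x_1$.

\emph{Case II: each $p_i$ has one neighbour on $C$.} Suppress $p_1,p_2,p_3$ in $G-C$. By the girth the new arcs form a matching, and the result has girth at least five. It has no cubic component by Claim~\ref{c:cut}, so we may colour it. For $1\le i\le3$, let $E_i$ be the pair that $p_i$ rules out at $x_i$. Let $\alpha,\beta$ be the colours with $E_1\subset\alpha+Q$ and $E_3\subset\beta-Q$. Choose in turn
\begin{align*}
\gamma_1&\in(\alpha+Q)\setminus E_1, & \gamma_2&\in(\gamma_1+Q)\setminus E_2,\\
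\gamma_3&\in(\gamma_2+Q)\setminus(\beta-Q), & \gamma_4&\in(\gamma_3+Q)\cap(\phi(p_4)+Q).
\end{align*}
Here $\gamma_3$ exists because lines of opposite signs are distinct, and its choice ensures $\gamma_4\ne\beta$. Put $\phi(x_4)=\gamma_4$ and colour $x_5,\dots,x_{k-1},x_0$ in turn. If $\phi(x_0)=\alpha$, give $x_1,x_2,x_3$ the colours $\gamma_1,\gamma_2,\gamma_3$. Otherwise $x_1$ and $x_3$ each have at least two options by Property~\ref{p:pair}, so at most six colours are ruled out at $x_2$.

In both cases $G$ is colourable. This proves the claim.

We now show that these claims are incompatible. Let $M$ be the set of vertices $x$ with $h(x,y)\ge2$ for some neighbour $y$. By Claim~\ref{c:short}, every vertex has at least two neighbours in $M$. By Claim~\ref{c:source}, $M$ contains no source or sink, so each vertex of $M$ points to only one neighbour. We make four observations.

(a) \emph{If $h(x,y)=2$, then exactly two vertices point to $x$. One is $y$, and the other is a vertex $t$ with $h(t,x)=1$ and $h(x,t)\ge2$.} Some $t\ne y$ has $t\Rightarrow x$ and $h(t,x)=1$. If the third neighbour $t^*$ of $x$ pointed to $x$, then $h(t^*,x)\le1$, contrary to Claim~\ref{c:short}. The vertex $t$ has a neighbour $t'\ne x$ with $h(t',t)=0$, so $h(x,t)\ge2$ by Claim~\ref{c:short}. Some vertex other than $t$ therefore points to $x$, and it must be $y$.

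(b) \emph{If $x\Rightarrow y$ and $h(x,y)$ is finite, then $h(x,y)\le2$.} Otherwise, moving back along a longest walk, we may assume $h(x,y)=3$. Some $t\ne y$ has $h(t,x)=2$, so $x\Rightarrow t$ by (a). But $x\in M$ points only to $y$.

(c) \emph{If $x\Rightarrow y$ and $h(x,y)=\infty$, then $x$ and $y$ are consecutive on a ring.} There is an infinite non-backtracking walk $\dots\Rightarrow t_2\Rightarrow t_1\Rightarrow x\Rightarrow y$. The vertices $x,t_1,t_2,\dots$ lie in $M$, so each determines the vertex it points to. As $G$ is finite, the walk is periodic and runs around a ring.

(d) \emph{Each $x\in M$ has a neighbour $y$ with $h(x,y)=2$.} Suppose first that $x$ is on no ring. Choose $t\Rightarrow x$ with $h(t,x)$ maximum. By (b) and (c) this value is $1$ or $2$. If it is $1$, take any neighbour $y\ne t$. If it is $2$, then (a) and Claim~\ref{c:short} give $x\Rightarrow t$ and $h(x,t)\ge2$, so $h(x,t)=2$ by (b) and (c).

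Now consider a ring. If $p_i\Rightarrow x_i$, then $h(p_i,x_i)\le1$ by (a), (b) and (c), since $x_i$ lies on only one ring and does not point to $p_i$. Hence $h(x_{i+1},x_i)\ge2$ by Claim~\ref{c:short}. As $x_{i+2}$ does not point to $x_{i+1}$, we have $p_{i+1}\Rightarrow x_{i+1}$. Again $h(p_{i+1},x_{i+1})\le1$, so $h(x_{i+1},x_i)=2$. Starting from Claim~\ref{c:ring}, this argument goes around the whole ring and proves (d).

For $x\in M$, let $t(x)$ be the vertex $t$ given by (d) and (a). Since $h(t(x),x)=1$, Claim~\ref{c:short} shows that no $x\in M$ has a neighbour $u$ with $h(u,x)=0$. The vertex $t(x)$ does have such a neighbour, so $t(x)\notin M$. Thus $t(x)$ is the only neighbour of $x$ outside $M$.

Take any $x\in M$ and put $v=t(x)$. Then $v=t(x')$ for each of its neighbours $x'\in M$. So $v$ points to at least two vertices, and is a source or a sink. As $h(v,x)=1$, there is $u\Rightarrow v$ with $h(u,v)=0$. If $u\in M$, then $v=t(u)$, and (a) gives $h(u,v)\ge2$. So $u\notin M$. The other two neighbours $u_1,u_2$ of $u$ therefore lie in $M$, and $t(u_1)=t(u_2)=u$. By (a), exactly one vertex other than $u$ points to each $u_i$. This contradicts Claim~\ref{c:source2}.
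\end{proof}

\section{Future Directions and Conclusions}

There are oriented subcubic graphs that need seven colours \cite{SO97,DMS19}. By Theorem~\ref{thm:eight}, the largest oriented chromatic number of a subcubic graph is thus $7$ or $8$, whether or not connectivity is required. By Theorem~\ref{thm:seven}, a counter-example to Sopena's conjecture must contain a cycle of length at most six.

A closed link of type (L1) has girth four and no homomorphism to $QR_7$. So the girth in Theorem~\ref{thm:seven} cannot be lowered to four, and a proof of the full conjecture will need another target. We do not know whether girth five or six is enough. The same graph has potential $2$, which shows that the constant $3$ in Theorem~\ref{thm:sparse} is best possible.

\end{document}
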